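# A short proof of the dichotomy for CSPs with global cardinality constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulatov and Marx proved that a constraint satisfaction problem with a global cardinality constraint is solvable in polynomial time if its language has a majority polymorphism and a conservative Mal'tsev polymorphism, and is NP-complete otherwise. We give a short proof from first principles. One decomposition of solution sets into sums and products gives both the algorithm and the polymorphisms. Constants are eliminated by a matching and a swap, and the hardest case of the classification is settled by a formula with three atoms. The proof also shows that the hard problems stay hard when every value must be used equally often.

## 1. The theorem

Fix a finite set $D$ of size $q$. A *language* $\Gamma$ is a set of relations on $D$. An *instance* consists of a finite nonempty set $V$ of variables and constraints $R(v_1,\dots,v_r)$ with $R\in\Gamma$. If $\Gamma$ is infinite, the relations of an instance are given as lists of tuples.

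The *profile* of an assignment $\varphi:V\to D$ is the function $a\mapsto|\varphi^{-1}(a)|$. Given an instance and a profile $\pi$, the problem $\mathrm{CCSP}(\Gamma)$ asks whether there is a solution with profile $\pi$. The problem $\#\mathrm{CCSP}(\Gamma)$ asks for the number of such solutions. A constant profile is called *balanced*.

An operation on $D$ is a *polymorphism* of $\Gamma$ if every $R\in\Gamma$ is closed under applying it coordinatewise. It is *conservative* if it always returns one of its arguments. A ternary operation $f$ is

- *majority* if $f(x,y,y)=f(y,x,y)=f(y,y,x)=y$;
- *minority* if $f(x,y,y)=f(y,x,y)=f(y,y,x)=x$;
- *Mal'tsev* if $f(x,y,y)=f(y,y,x)=x$.

A relation is *definable* in $\Gamma$ if it is given by an existentially quantified, possibly empty, conjunction of atoms $R(z_1,\dots,z_r)$, where $R\in\Gamma$ and the $z_i$ are variables. Equality is not available unless it is in $\Gamma$. The relation is *c-definable* if the $z_i$ may also be constants from $D$. Polymorphisms of $\Gamma$ preserve all definable relations.

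Call $\Gamma$ *tame* if the following three conditions hold.

**(T1)** Every definable binary relation is *rectangular*: if it contains $(a,c),(a,d),(b,d)$, then it contains $(b,c)$.

**(T2)** No two definable equivalence relations $\alpha,\beta$ on the same subset of $D$ *cross*. They cross if some $\alpha$-class and some $\beta$-class are neither disjoint nor nested. Equivalently, on some three elements $a,b,c$,
$$\alpha\text{ has classes }\{a,b\},\{c\},\qquad \beta\text{ has classes }\{a\},\{b,c\}.\tag{1}$$

**(T3)** Every definable relation $R$ is *2-decomposable*: it contains every tuple $t$ such that $\mathrm{pr}_I t\in\mathrm{pr}_I R$ for all sets $I$ of at most two coordinates.

The languages called *non-crossing decomposable* in [3] are those $\Gamma$ for which $\Gamma\cup\{=\}$ is tame.

**Theorem 1.** *The following are equivalent.*

*(a) $\Gamma$ has a majority polymorphism and a conservative Mal'tsev polymorphism.*

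*(b) $\Gamma$ has a conservative majority polymorphism and a conservative minority polymorphism.*

*(c) $\Gamma$ is tame.*

*(d) $\Gamma$ is non-crossing decomposable.*

*If they hold, then $\mathrm{CCSP}(\Gamma)$ and $\#\mathrm{CCSP}(\Gamma)$ are solvable in polynomial time. Otherwise $\mathrm{CCSP}(\Gamma)$ is NP-complete under many-one reductions, already for a finite subset of $\Gamma$ and balanced profiles.*

### Previous work

Apart from the clause on balanced profiles, Theorem 1 is due to Bulatov and Marx [3, Theorems 1.2–1.4 and Remark 3.6]. Theirs is the only proof I know. The case $q=2$, including balanced profiles, is due to Creignou, Schnoor and Schnoor [6]. In related work on the ordinary CSP, Bodirsky and Moorhead [2] develop tree representations of conservative minority algebras. That theory is not needed here.

### What is new

The contribution is the proof, with the balanced clause for arbitrary $q$ as a by-product. The five long parts of [3] are replaced as follows.

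| Task | In [3] | Here |
|---|---|---|
| Algorithm | Lemmas 3.7–3.9 and 4.1–4.6, and the global consistency theorem for majority operations | One splitting argument in a graph (Lemma 3) |
| Finding the polymorphisms | Explicit operations, verified through an auxiliary ternary predicate (Lemmas 3.3–3.5) | Read off from the same splitting (Corollary 5) |
| Eliminating constants | Blocks of $q$ different orders of magnitude, powers of multi-valued morphisms, and augmenting sequences (Theorem 5.2) | A balanced target, a matching and a swap (Lemma 6) |
| Non-rectangular relations | Nested cases on coincidences among four elements, using two earlier hardness theorems (Lemma 6.2) | A $2\times2$ table and direct reductions (Lemma 9) |
| Non-2-decomposable relations | A minimal counterexample, normalized in several rounds (Lemma 6.5) | One formula with three atoms (Proposition 10) |

From [3] I keep conditions (T1)–(T3), the idea of splitting variables and domains for dynamic programming, and the blow-up gadgets. Three short arguments also follow [3]: Proposition 2, Step 1 of Lemma 6, and the treatment of (T2) in Proposition 10. All are proved in full below.

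The only outside results used are the NP-completeness of Clique, Independent Set and unweighted Max Cut [7], and Hall's theorem [8]: a finite family of sets has distinct representatives if, for every $k$, any $k$ of the sets together contain at least $k$ elements. In particular, the Boolean dichotomy, on which [3] relies, is not used.

## 2. The polymorphisms imply tameness

Suppose a tuple $t\notin R$ shows that $R$ is not 2-decomposable. Choose a minimal $I$ with $\mathrm{pr}_I t\notin\mathrm{pr}_I R$. Then $|I|\ge3$. By minimality, for each $i\in I$ we can move $\mathrm{pr}_I t$ into $\mathrm{pr}_I R$ by changing coordinate $i$ alone. Fix all but three coordinates of $\mathrm{pr}_I R$ to their values in $t$. This gives a ternary relation $T$, c-definable in $\{R\}$, and elements such that
$$(a',b,c),\ (a,b',c),\ (a,b,c')\in T,\qquad (a,b,c)\notin T.\tag{2}$$

**Proposition 2.** *If $\Gamma$ has a majority polymorphism $m$ and a conservative Mal'tsev polymorphism $h$, then $\Gamma$ is tame.*

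*Proof.* (T1) Applied to $(a,c),(a,d),(b,d)$, the operation $h$ gives $(b,c)$.

(T2) In situation (1), the element $h(a,b,c)\in\{a,b,c\}$ is $\alpha$-equivalent to $h(a,a,c)=c$ and $\beta$-equivalent to $h(a,c,c)=a$. So it equals both $c$ and $a$, which is impossible.

(T3) If $m$ preserves $R$, then it preserves $T$, because $m(x,x,x)=x$. But $m$ maps the first three triples of (2) to the fourth. This is the argument of Baker and Pixley [1]. ∎

## 3. Tame languages

Call a set of assignments *series-parallel* if it can be built from *leaves*, each a single assignment to a single variable, by two operations:

- the *product* $S_1\times S_2$ of sets of assignments to disjoint sets of variables;
- the *sum* $S_1\cup S_2$ of sets of assignments to the same variables, allowed when each member of $S_1$ differs from each member of $S_2$ at every variable.

**Lemma 3.** *Let $\Gamma$ be tame. Given an instance with $n$ variables, one can in polynomial time either find that it has no solution, or construct a series-parallel expression for its solution set with at most $qn$ leaves.*

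*Proof.* View each constraint as a definable relation on its distinct variables. By (T3), we may replace it by its unary and binary projections. Intersecting these gives one definable set $A_v$ for each variable, and one definable relation $R_{uv}=R_{vu}^{-1}$ for each pair of distinct variables. Apply the following updates, for distinct $u,v,w$, until nothing changes:
$$A_u\leftarrow A_u\cap\mathrm{pr}_1R_{uv},\qquad R_{uv}\leftarrow R_{uv}\cap(A_u\times A_v),\qquad R_{uv}\leftarrow R_{uv}\cap(R_{uw}\circ R_{wv}).$$
This takes polynomial time and preserves both definability and the solution set. If some $A_v$ is empty, there is no solution.

Otherwise form a multipartite graph $G$ with one part for each variable. Part $v$ is a copy of $A_v$, and the edges between parts $u$ and $v$ are given by $R_{uv}$. The solutions are the cliques with one vertex in each part. For a vertex $x$ outside part $v$, let $N_v(x)$ be its set of neighbours in part $v$. Then:

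**(G1)** Every vertex has a neighbour in every other part. The ends of every edge have a common neighbour in every third part.

**(G2)** Any two sets $N_v(x),N_v(y)$ are disjoint or nested. If $x,y$ are in the same part, they are disjoint or equal.

Property (G1) holds because the updates have stopped. By (T1), the sets $N_v(x)$ with $x$ in part $u$ are the classes of the definable equivalence relation $R_{vu}\circ R_{uv}$ on $A_v$. So (G2) follows from (T2).

We now split any graph with nonempty parts that satisfies (G1) and (G2). If there is only one part, the solution set is a sum of leaves. So suppose there are at least two. Call two parts *linked* if some edge between them is missing. If $u$ and $v$ are linked, the sets $N_v(x)$ with $x$ in part $u$ partition part $v$ into at least two classes. Fix a part $v$.

*Case 1: $v$ is linked to all other parts.* Choose an inclusion-maximal set $C$ among all the $N_v(x)$. It is a nonempty proper subset of part $v$. By (G2), each $N_v(x)$ is contained in $C$ or disjoint from it. Let $G_1$ be induced by $C$ and all $x$ with $N_v(x)\subseteq C$, and let $G_2$ be induced by the other vertices.

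No edge joins $G_1$ to $G_2$. For edges meeting part $v$, this holds by construction. For other edges, it holds because their ends have a common neighbour in part $v$. So both graphs inherit (G1) and (G2) and meet every part. The solution set of $G$ is the sum of theirs.

*Case 2: some other part is not linked to $v$.* Let $U$ consist of $v$ and the parts linked to $v$. Suppose some $u\in U$ is linked to some $w\notin U$; necessarily $u\ne v$. Then $v$ and $w$ each partition part $u$ into at least two classes. Every $x$ in part $v$ is adjacent to every $y$ in part $w$, so $N_u(x)$ meets $N_u(y)$ by (G1). Thus every class of one partition meets every class of the other. Two such classes are neither disjoint nor nested, contradicting (G2).

So all edges between $U$ and the remaining parts are present. The two induced subgraphs inherit (G1) and (G2), and the solution set of $G$ is the product of theirs.

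Recurse. Each split takes polynomial time and partitions the vertices of the graph, so there are at most $qn$ leaves. ∎

The graph $G$ is the usual microstructure graph, used similarly for minimum-cost homomorphisms by Takhanov [10]. The two splitting operations are those that define cographs [5].

**Corollary 4.** *If $\Gamma$ is tame, then $\#\mathrm{CCSP}(\Gamma)$, and hence $\mathrm{CCSP}(\Gamma)$, is solvable in polynomial time.*

*Proof.* For a set $S$ of assignments, put $F_S=\sum_{\varphi\in S}\prod_v X_{\varphi(v)}$. The coefficient of $\prod_a X_a^{\pi(a)}$ counts the members of $S$ with profile $\pi$. Sums and products of sets become sums and products of these polynomials. So we can compute $F_S$ along the expression of Lemma 3. Each polynomial that occurs has at most $(n+1)^q$ terms, with coefficients at most $q^n$. ∎

**Corollary 5.** *If $\Gamma$ is tame, it has conservative majority and minority polymorphisms.*

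*Proof.* We claim that for any $s_1,s_2,s_3$ in a series-parallel set $S$, there are $m,h\in S$ such that at every variable $v$:

- $m(v),h(v)\in\{s_1(v),s_2(v),s_3(v)\}$;
- if $s_i(v)=s_j(v)$, where $\{i,j,k\}=\{1,2,3\}$, then $m(v)=s_i(v)$ and $h(v)=s_k(v)$.

Use induction on the expression. Leaves are trivial, and in a product we treat the factors separately. In a sum, induction applies if $s_1,s_2,s_3$ lie in the same summand. Otherwise one of them, $s_k$, is alone in its summand and differs everywhere from the other two, $s_i$ and $s_j$. Take $m=s_i$ and $h=s_k$. This proves the claim.

The ternary polymorphisms of $\Gamma$ are the solutions of an instance with variable set $D^3$, the indicator instance of [9]. For each $R\in\Gamma$ and tuples $x,y,z\in R$, it has the constraint $R((x_1,y_1,z_1),\dots,(x_r,y_r,z_r))$. Finitely many of these constraints suffice, as there are only finitely many assignments. The three projections $D^3\to D$ are solutions. By Lemma 3 the claim applies to them, and it gives the required operations $m$ and $h$. ∎

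## 4. Constants and uncounted variables are free

In an *extended instance*, constraints may have constants from $D$ as arguments, and some variables may be declared *uncounted*. The profile is prescribed only on the counted variables.

**Lemma 6.** *For finite $\Gamma$, the problem for extended instances reduces to $\mathrm{CCSP}(\Gamma)$ with balanced profiles.*

*Proof.* To *blow up* some variables or constants, replace each such symbol $z$ by a nonempty block $W_z$ of new variables, and put $W_z=\{z\}$ for all other symbols. Replace each constraint $R(z_1,\dots,z_r)$ by all constraints $R(w_1,\dots,w_r)$ with $w_i\in W_{z_i}$. Arities are bounded, so blocks of polynomial size give an instance of polynomial size.

**Step 1: removing uncounted variables.** Let $\pi$ be the prescribed profile, let $\ell$ be the number of uncounted variables, and put $N=q\ell+1$. Blow up each counted variable to a block of size $N$. Add $(q-1)\ell$ unconstrained variables. Count all variables, and prescribe $\pi'(a)=N\pi(a)+\ell$.

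An old solution gives a new one. Copy each value to its block, and set the added variables so that each value occurs exactly $\ell$ times outside the blocks.

Conversely, take a solution with profile $\pi'$. If $C$ is the set of values occurring on some $k$ blocks, then
$$kN\le\sum_{a\in C}\pi'(a)<N\Big(1+\sum_{a\in C}\pi(a)\Big),$$
so $k\le\sum_{a\in C}\pi(a)$. Apply Hall's theorem with $\pi(a)$ copies of each value $a$. It selects from each block a value occurring there, using each $a$ at most, and hence exactly, $\pi(a)$ times. Together with the values of the formerly uncounted variables, these solve the old instance.

**Step 2: removing constants.** Now all $n$ variables are counted; call the prescribed profile $\pi$ again. Add the true constraints
$$R(a_1,\dots,a_r)\qquad\text{for all }R\in\Gamma\text{ and }(a_1,\dots,a_r)\in R.\tag{3}$$
Put $M=n+1$. Blow up each constant $a\in D$ to a block $W_a$ of size $M-\pi(a)$, and require every value to occur exactly $M$ times.

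Call a variable of $W_a$ *correct* if its value is $a$. The old solutions with profile $\pi$ correspond to the balanced solutions in which all block variables are correct. We show that if there is any balanced solution $\psi$, then there is one of this kind.

Any $k\ge1$ blocks contain at least $kM-n>(k-1)M$ variables, so they carry at least $k$ values. By Hall's theorem, there is a permutation $\sigma$ of $D$ such that $\sigma(a)$ occurs on $W_a$ for every $a$. By the blow-up of (3), $\sigma$ maps each $R\in\Gamma$ into itself, and hence onto itself. So, as in the usual argument for cores [4], $\sigma^{-1}\circ\psi$ is again a solution. It is balanced, and it has a correct variable in every block.

Among balanced solutions with a correct variable in every block, take one with the most correct variables. Suppose some $u\in W_a$ has value $b\ne a$. Then:

> $(*)$ In any tuple of any $R\in\Gamma$, any occurrence of $a$ can be replaced by $b$ without leaving $R$.

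To see this, take the blown-up constraint (3) for that tuple, with $u$ in the position in question and correct variables elsewhere.

The value $a$ occurs $M$ times in all, and fewer than $M$ times on $W_a$. So some $w\notin W_a$ has value $a$. Swap the values of $u$ and $w$, in two moves.

1. Set $u$ to $a$. This gives a solution, because replacing $u$ in a constraint by a correct variable of $W_a$ gives another constraint.
2. Set $w$ to $b$. This gives a solution by $(*)$, applied to each occurrence of $w$ in turn.

The result is balanced. The variable $u$ has become correct, and no correct variable has changed. This contradicts maximality. ∎

Call a language *hard* if it has a finite subset $\Gamma_0$ for which $\mathrm{CCSP}(\Gamma_0)$ is NP-hard. Call a relation $R$ hard if $\{R\}$ is. For nonempty $B\subseteq D$, let $\Delta|_B$ be the language with domain $B$ obtained by restricting every relation of $\Delta$ to $B$.

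**Corollary 7.** *Let $\Delta$ be a finite set of relations c-definable in $\Gamma$. If $\Delta|_B$ is hard for some $B$, then $\Gamma$ is hard.*

*Proof.* Treat an instance over $\Delta|_B$ as one over $\Delta$, prescribing $\pi(a)=0$ for $a\notin B$. Replace each constraint by its definition, with fresh uncounted variables for the quantified variables. Apply Lemma 6 to the finitely many relations of $\Gamma$ in these definitions. ∎

## 5. Two sources of hardness

**Lemma 8.** *The relation $\{000,011,101,110\}$ on $\{0,1\}$ is hard.*

*Proof.* We reduce from Max Cut, and by Lemma 6 may use uncounted variables. Let a graph with edge set $E$ and a number $k\le|E|$ be given. Take an uncounted variable $y_v$ for each vertex. For each edge $e=uv$, take a counted variable $x_e$ and the constraint $x_e+y_u+y_v\equiv0\pmod 2$. Add $|E|-k$ unconstrained counted variables. There is a solution with exactly $|E|$ counted ones if and only if some cut has at least $k$ edges. ∎

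**Lemma 9.** *Every non-rectangular binary relation $R$ is hard.*

*Proof.* **A normal form.** Choose sets $A,B\subseteq D$, c-definable in $\{R\}$, such that $Q=R\cap(A\times B)$ is non-rectangular and $|A|+|B|$ is minimal. Take $a_0,a_1\in A$ and $b_0,b_1\in B$ with
$$(a_0,b_0),(a_0,b_1),(a_1,b_0)\in Q,\qquad(a_1,b_1)\notin Q.$$
Then $a_0$ is related to all of $B$, since otherwise we could shrink $B$ to $\{z\in B:R(a_0,z)\}$. Likewise, all of $A$ is related to $b_0$.

If $(x,y),(x',y')\in(A\times B)\setminus Q$, then also $(x,y')\notin Q$. Otherwise we could shrink $B$ to $\{z\in B:R(x,z)\}$: this set omits $y$ but contains $b_0$ and $y'$, and $Q$ is non-rectangular on $\{a_0,x'\}\times\{b_0,y'\}$.

So there are partitions $A=A_0\sqcup A_1$ and $B=B_0\sqcup B_1$ into nonempty sets with
$$Q=(A\times B)\setminus(A_1\times B_1).$$
From now on, $a_i\in A_i$ and $b_j\in B_j$ may be chosen freely. By Corollary 7, it suffices to show that $Q$, or a restriction of $Q$, is hard.

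**Three cases.** Consider the $2\times2$ table of the sets $A_i\cap B_j$.

1. *Both $A_0\cap B_0$ and $A_1\cap B_1$ are nonempty.* Choose $a_0=b_0$ and $a_1=b_1$, and restrict everything to these two values. Then $Q(x,y)$ says that $x$ and $y$ are not both $a_1$. This expresses Independent Set, and we are done.

2. *Both $A_0\cap B_1$ and $A_1\cap B_0$ are nonempty.* Choose $a_0=b_1$ and $a_1=b_0$, and restrict everything to these two values. Then $Q(x,y)$ says that $x=a_1$ implies $y=a_1$. So $Q(x,y)\wedge Q(y,x)$ forces $x=y$.

3. *Each diagonal has an empty cell.* These two cells form a row or a column. Transposing $Q$ if necessary, we may assume that some $B_j$ is disjoint from $A$.

**The reduction for cases 2 and 3.** We reduce from Clique. Let a graph with $n$ vertices and a number $k$ be given. We may assume that $2\le k\le n$, that no vertex is isolated, and that there are at least $K=\binom k2$ edges.

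Take one variable $y_v$ for each vertex and $N=n+1$ variables for each edge. Impose $Q(x,y_v)$ whenever $x$ is a variable of an edge containing $v$. In case 2, also force the $N$ variables of each edge to be equal. Prescribe the profile of an assignment that gives

- $b_0$ to $k$ vertex variables and $b_1$ to the other vertex variables;
- $a_1$ to $NK$ edge variables and $a_0$ to the other edge variables.

A $k$-clique gives such a solution: put $b_0$ on its vertices and $a_1$ on its edges.

Conversely, take a solution with this profile. Edge variables have values in $A$, and vertex variables have values in $B$. Exactly $k$ vertex variables have values in $B_0$, for the following reasons.

- In case 2, $B_0=\{b_0\}$ and this value occurs $NK+k$ times. The edge variables contribute a multiple of $N$, and there are fewer than $N$ vertex variables.
- In case 3, only vertex variables can have values in $B_j$. The profile fixes the number that do as $k$ if $j=0$, and as $n-k$ if $j=1$.

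Also, $a_1$ occurs at least $NK$ times, so it occurs on at least $NK-n>N(K-1)$ edge variables. Hence at least $K$ edges have a variable with value $a_1$. Their ends have values in $B_0$. So the graph has $\binom k2$ edges on $k$ vertices, which is a clique. ∎

## 6. Languages that are not tame

**Proposition 10.** *A language that is not hard is tame.*

*Proof.* Let $\Gamma$ be a language that is not hard. By Corollary 7, no language obtained from $\Gamma$ by a sequence of c-definitions and restrictions is hard. So by Lemma 9:

> $(\dagger)$ Every binary relation obtained from $\Gamma$ in this way is rectangular.

In particular, (T1) holds.

Suppose (T2) fails. Restrict $\alpha$ and $\beta$ to the three elements in (1). The relation $\exists z\,\alpha(x,z)\wedge\beta(z,y)$ then contains $(a,a),(a,c),(c,c)$ but not $(c,a)$. This contradicts $(\dagger)$.

Suppose (T3) fails, and take a c-definable relation $T$ as in (2). Write $0$ for $a'$ and $1$ for $a$, so that
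$$(0,b,c),\ (1,b',c),\ (1,b,c')\in T,\qquad(1,b,c)\notin T.$$
Let $P(x_1,x_2,x_3)$ be the restriction to $\{0,1\}$ of the relation defined on $D$ by
$$\exists y,z\quad T(x_1,y,c)\wedge T(x_2,b,z)\wedge T(x_3,y,z).$$
We show that $P$ is the relation of Lemma 8. By $(\dagger)$, fixing one coordinate of $T$ or of $P$ leaves a rectangular relation.

The choices $(y,z)=(b,c),(b',c),(b,c')$ show that $000,101,011\in P$.

Suppose $001\in P$, so that $(0,y,c),(0,b,z),(1,y,z)\in T$ for some $y,z$. Apply rectangularity three times, fixing the first, second and third coordinate in turn:
$$\begin{aligned}
(0,b,c),\ (0,y,c),\ (0,b,z)\in T&\ \Longrightarrow\ (0,y,z)\in T,\\
(0,y,z),\ (0,y,c),\ (1,y,z)\in T&\ \Longrightarrow\ (1,y,c)\in T,\\
(0,y,c),\ (0,b,c),\ (1,y,c)\in T&\ \Longrightarrow\ (1,b,c)\in T.
\end{aligned}$$
The last conclusion is false, so $001\notin P$.

Each of $100$, $010$ and $111$ forms a face of the cube with $001$ and two of $000,101,011$. By rectangularity, none of them is in $P$. Finally, the projection of $P$ to its first two coordinates contains $00,10,01$, so by $(\dagger)$ it contains $11$. Hence $110\in P$.

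Thus $P=\{000,011,101,110\}$, which is hard by Lemma 8. This contradiction proves (T3). ∎

**Proof of Theorem 1.** Proposition 2 gives (a)⇒(c), Corollary 5 gives (c)⇒(b), and (b)⇒(a) is trivial. Adding equality to $\Gamma$ does not change its polymorphisms. So (a)⇔(c), applied to $\Gamma\cup\{=\}$, gives (a)⇔(d).

If $\Gamma$ is tame, Corollary 4 gives the algorithms. Otherwise, by Proposition 10, $\mathrm{CCSP}(\Gamma_0)$ is NP-hard for some finite $\Gamma_0\subseteq\Gamma$. By Lemma 6, it remains NP-hard for balanced profiles. All the reductions are polynomial-time many-one reductions, and membership in NP is clear. ∎
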